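\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title{Logarithmic good reduction, Chern numbers and the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, proper variety with logarithmic good reduction over a complete discretely valued field whose residue field is algebraically closed of characteristic $p>0$. Mitsui and Smeets proved that if $p$ divides the index of $X$, then the Euler number of $X$ is zero. We show that each of the numbers $\chi(X,\Omega^i_X)$ is then bounded in terms of the failure of Hodge--de Rham degeneration in characteristic $p$. They all vanish if there is no such failure, if the logarithmic special fibre lifts suitably, or if $X$ is a surface. No further Chern number has to vanish, and in equal characteristic some hypothesis is needed from dimension $3$ on. We also give a sharp extension of the theorem of Mitsui and Smeets to arbitrary logarithmic bases.
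\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $R$ be a complete discrete valuation ring with uniformiser $\pi$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Put $S=\Spec R$. Let $X$ be a smooth, proper, geometrically integral $K$-variety of dimension $n$. Its index $\iota(X)$, the greatest common divisor of the degrees of its closed points, is prime to $p$ exactly when $X$ has a \emph{tame point}, that is, a point over the maximal tame extension $K^t$ of $K$. One says that $X$ has \emph{logarithmic good reduction} if it has a proper model over $S$ which is log smooth for the log structures given by the special fibres.

Esnault--Levine--Wittenberg \cite{ELW} relate $\iota(X)$ to Euler characteristics of coherent sheaves, and Kesteloot--Nicaise \cite{KN} study a refinement of the index. Smeets \cite{Sm} proves a trace formula for the tame monodromy of varieties with logarithmic good reduction.

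Mitsui--Smeets show in \cite[Theorem 1.1]{MS} that such a variety has a tame point whenever its $\ell$-adic Euler number $\chi(X)$ is non-zero. This goes beyond divisibility arguments, since $\chi(X)$ may be a multiple of $p$. They also show that curves of genus $1$ can have logarithmic good reduction and no tame point. Lodh \cite{Lo} studies these curves independently, and Gabber--Lodh \cite{GaLo} treat torsors under abelian varieties with good reduction.

\subsection{Question}\label{question}
Put $\chi^i(X)=\chi(X,\Omega^i_{X/K})$, so that $\chi(X)=\sum_i(-1)^i\chi^i(X)$. The proof in \cite{MS} produces nowhere vanishing $1$-forms on the strata of a model without tame points. On a compact K\"ahler manifold, such a form forces \emph{all} the $\chi^i$ to vanish, and no other Chern number; see Green--Lazarsfeld \cite{GL} and Kotschick \cite{Ko}. If $X$ has logarithmic good reduction and $\chi^i(X)\neq0$ for a single $i$, must $X$ have a tame point? A positive answer replaces one numerical obstruction by $\lfloor n/2\rfloor+1$ independent ones.

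\subsection{Results}
Let $\X$ be a proper, log smooth model of $X$. Let $m$ be the least common multiple of the multiplicities of the special fibre $\X_s$, and let $p^r$ be the largest power of $p$ dividing $m$. Put $S'=\Spec R[\pi^{1/m}]$. The normalisation $\Y$ of $\X\times_SS'$ is log smooth over $S'$, and its special fibre $Y$ is reduced. Writing $\Omega^\bullet_Y$ for the logarithmic de Rham complex of $Y$ over the closed point of $S'$, we put
$$\delta(\X)=\sum_{i,q}\dim_kH^q(Y,\Omega^i_Y)-\sum_q\dim_kH^q(Y,\Omega_Y^\bullet)\ \geq\ 0.$$
This integer is zero if and only if the Hodge--de Rham spectral sequence of $Y$ degenerates at $E_1$. Our first result (proven in \S\ref{tame}) needs no further hypothesis on the model.

\begin{theo}\label{main}
If $X(K^t)=\emptyset$, then
$$\sum_{i=0}^n(-1)^i\chi^i(X)=0\qquad\text{and}\qquad\sum_{i=0}^n|\chi^i(X)|\ \leq\ \Bigl(r+\frac1{p-1}\Bigr)\,\delta(\X).$$
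\end{theo}

The equality is the theorem of Mitsui--Smeets, which we recover without $\ell$-adic nearby cycles. The inequality gives the first case of the following answer to Question \ref{question} (proven in \S\ref{tame} and \S\ref{surfaces}).

\begin{theo}\label{hodge}
Assume that $\chi^i(X)\neq0$ for some $i$. Then $X(K^t)\neq\emptyset$, i.e.\ $\iota(X)$ is prime to $p$, in each of the following cases:
\begin{itemize}
\item[(a)] $\delta(\X)=0$, which holds for instance if $K$ has characteristic $0$ and the modules $H^q(\Y,\Omega^i_{\Y/S'})$ are all torsion free;
\item[(b)] the log scheme $\X_s$ lifts to a proper, log smooth scheme over a discrete valuation ring $\Lambda$ of characteristic $0$ with residue field $k$, equipped with the log structure $\N\to\Lambda$, $1\mapsto0$;
\item[(c)] $n\leq2$.
\end{itemize}
\end{theo}

Case (b) allows arbitrary torsion. It applies whenever $\X$ is obtained from a proper, log smooth family over $W(k)[[u]]$, with log structure given by $u$, by setting $u=\pi$.

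To say in what sense this is optimal, call a rational linear combination of Chern numbers of $n$-folds simply a \emph{Chern number}. We say that it \emph{detects tame points} on a class of $n$-dimensional $K$-varieties if every member on which it is non-zero has a tame point. We prove the following in \S\ref{examples}.

\begin{theo}\label{optimal}
\begin{itemize}
\item[(1)] A Chern number detects tame points on the varieties having a proper, log smooth model with $\delta=0$ if and only if it is a linear combination of the $\chi^i$.
\item[(2)] Assume that $K$ has characteristic $p$. For each $n\geq3$ there is a smooth, projective $n$-fold $X$ with logarithmic good reduction such that $\chi(X,\OO_X)\neq0$ and $X(K^t)=\emptyset$. If $n$ is odd, only the multiples of the Euler number detect tame points on all varieties with logarithmic good reduction.
\end{itemize}
\end{theo}

In equal characteristic, Question \ref{question} therefore has a positive answer precisely for $n\leq2$. In mixed characteristic we do not settle it completely: it remains open for models with $n\geq3$ which satisfy neither (a) nor (b).

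Our last result (proven in \S\ref{bases}) removes the hypotheses on the base. Let $T$ be an fs log scheme whose underlying scheme is strictly local, with closed point $t$ of characteristic $p$. Put $P=\overline M_{T,t}$ and fix a chart $P\to M_T$ splitting the projection. A Kummer extension $P\subset Q$ of sharp fs monoids defines a finite cover $T_Q=T\times_{\Z[P]}\Z[Q]$ of $T$. We call
$$w(Q)=\dim_{\mathbf F_p}\,(Q^\gp/P^\gp)\otimes\mathbf F_p$$
its \emph{wild rank}. The cover is Kummer \'etale when $w(Q)=0$.

\begin{theo}\label{general}
Let $\X\to T$ be a proper, exact, log smooth morphism of fs log schemes, with $\Omega^1_{\X/T}$ of rank $n$. If
$$c_i(\Omega^1_{\X/T})\cap[\X_t]\neq0\quad\text{in }\mathrm{CH}_*(\X_t),$$
then there is a $T$-morphism $T_Q\to\X$ for some $Q$ with $w(Q)\leq n-i$. This bound is sharp for all $0\leq i\leq n$.
\end{theo}

If $T$ is a trait with its standard log structure, exactness is automatic. For a model of $X$, the class with $i=n$ is then the specialisation of $c_n(\Omega^1_X)$, of degree $(-1)^n\chi(X)$ \cite[\S20.3]{Fu}. So the theorem of Mitsui--Smeets extends to imperfect, separably closed residue fields, and it suffices that this zero-cycle class be non-zero, whatever its degree. For $i=0$, compare Nakayama's work on quasi-sections \cite{Na}.

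\subsection{Structure of the paper}
In \S\ref{derham} we grade the de Rham complex of $Y$ and follow the grading through the Cartier isomorphism. In \S\ref{tame} we show that the absence of tame points makes the graded Euler characteristics periodic, which yields Theorem \ref{main}. Surfaces are treated in \S\ref{surfaces} and general bases in \S\ref{bases}. The examples are in \S\ref{examples}.

\subsection{Notation and conventions}
Log structures are fine and saturated (fs) and live on the \'etale site, and fibre products of log schemes are taken in the fs category; see \cite{Ka1,Ka2}. We write $\overline M=M/\OO^\times$. Differentials of log schemes are always logarithmic. We use Kato's chart criterion \cite[Theorem 3.5]{Ka1}: given a chart $P$ of the base, a log smooth scheme is \'etale locally \'etale over the toric model attached to an injection $P\to P_1$ of fs monoids such that $P_1^\gp/P^\gp$ has no $p$-torsion.

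\section{The de Rham complex of the reduced special fibre}\label{derham}

Put $\varpi=\pi^{1/m}$, and let $\Y$ denote for the moment the fs fibre product $\X\times_SS'$, with projection $g\colon\Y\to\X$. Let $\N\to P$ be a local chart of $\X\to S$ extending $1\mapsto\pi$, and let $P'$ be the saturation of $P\oplus_\N\frac1m\N$. Then locally
$$g_*\OO_\Y=\OO_\X\otimes_{\Z[P]}\Z[P'],$$
so $g$ is finite. Being log smooth over $S'$, the scheme $\Y$ is flat and normal \cite[4.5]{Ka1}, \cite[4.1, 8.2]{Ka2}. Hence it is the normalisation considered in the introduction. Moreover $\Omega^i_{\Y/S'}=g^*\Omega^i_{\X/S}$.

\begin{lemm}\label{reduced}
The special fibre $Y$ is reduced, and of Cartier type over the closed point of $S'$.
\end{lemm}

\begin{proof}
A generic point of $Y$ lies over the generic point of a component of $\X_s$, of multiplicity $m_a$ say. The stalk of $\overline M_\Y$ there is the saturation of $\frac1{m_a}\N+\frac1m\N$, which is $\frac1m\N$. So $\Y\to S'$ is strict, and hence smooth, at this point. A Cartier divisor on a normal scheme has no embedded points, so $Y$ is reduced. An integral, log smooth morphism with reduced fibres is saturated, and in characteristic $p$ it is then of Cartier type \cite[II.4.2, II.2.14]{Ts}.
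\end{proof}

The group scheme $\mu_m$ acts on the log scheme $S'$ over $S$, and hence on $\Y$ over $\X$. In other words, $g_*\OO_\Y$ is graded by $\Z/m$, with $\OO_\X$ in degree $0$ and $\varpi$ in degree $1$. Locally this is the grading by $P'^{\,\gp}/P^\gp$. The relative differential is linear over $R[\varpi]$ and preserves degrees, as one checks on the generic fibre. Reducing modulo $\varpi$, we get
$$g_*\OO_Y=\bigoplus_{j\in\Z/m}\mathcal A_j,\qquad g_*\Omega^\bullet_Y=\bigoplus_{j\in\Z/m}\KK_j^\bullet,\qquad\KK_j^i=\mathcal A_j\otimes\Omega^i_{\X/S}.$$
In characteristic $0$ this decomposition goes back to Steenbrink \cite{St}. Gabber--Lodh \cite{GaLo} use the action of roots of unity on $\Y$ to prove cohomological flatness.

\begin{prop}\label{cartier}
For all $i$ and $j$, there is a $p$-linear isomorphism
$$\bigoplus_{pj'=j}\KK^i_{j'}\ \xrightarrow{\ \sim\ }\ \mathcal H^i(\KK_j^\bullet).$$
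\end{prop}

\begin{proof}
Since $k$ is perfect, Lemma \ref{reduced} and \cite[Theorem 4.12(1)]{Ka1} give a $p$-linear isomorphism $\Omega^i_Y\to\mathcal H^i(\Omega^\bullet_Y)$ such that
$$a\,\dlog b_1\wedge\dots\wedge\dlog b_i\ \longmapsto\ a^p\,\dlog b_1\wedge\dots\wedge\dlog b_i.$$
Apply the exact functor $g_*$. The sheaf $\KK^i_{j'}$ is additively generated by the forms on the left with $a\in\mathcal A_{j'}$ and $b_1,\dots,b_i\in M_\X$. Their images have degree $pj'$, which proves the claim.
\end{proof}

Define the \emph{level} of $j\in\Z/m$ to be the $p$-adic valuation of its order. Let $\KK^\bullet_{(l)}$ be the sum of the $\KK_j^\bullet$ with $j$ of level $l$; it is zero for $l>r$. Put
$$e^i_l=\chi(\KK^i_{(l)}),\qquad h_l=\sum_{i,q}\dim H^q(\KK^i_{(l)}),\qquad b_l=\sum_q\dim H^q(\KK^\bullet_{(l)}).$$

\begin{coro}\label{levels}
For every $l\geq1$, we have $\sum_i(-1)^ie_l^i=0$ and $\sum_i|e_l^i|\leq\delta(\X)$.
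\end{coro}

\begin{proof}
For $l\geq1$, the element $pj'$ has level $l$ if and only if $j'$ has level $l+1$. Hence $\mathcal H^i(\KK^\bullet_{(l)})\cong\KK^i_{(l+1)}$ by Proposition \ref{cartier}. The two hypercohomology spectral sequences of $\KK^\bullet_{(l)}$ give
$$\sum_i(-1)^ie^i_l=\sum_i(-1)^ie^i_{l+1}\qquad\text{and}\qquad b_l\leq h_{l+1}.$$
The first assertion follows by descending induction. Since $b_{l'}\leq h_{l'}$ for all $l'\geq0$, we also obtain
$$\delta(\X)=\sum_{l'\geq0}(h_{l'}-b_{l'})\ \geq\ \sum_{l'\geq l}(h_{l'}-h_{l'+1})=h_l\ \geq\ \sum_i|e^i_l|.\qedhere$$
\end{proof}

When the special fibre lifts, degeneration in characteristic $0$ can take the place of degeneration on $Y$.

\begin{prop}\label{lift}
Under hypothesis (b) of Theorem \ref{hodge}, we have $e^i_l=0$ for all $i$ and all $l\geq1$.
\end{prop}

\begin{proof}
Let $Z$ be the given lift of $\X_s$. Take its fs base change to $\Lambda[\varpi]/(\varpi^m)$, with chart $\frac1m\N$, and let $\widetilde Y$ be the closed subscheme $\varpi=0$. This is a proper, flat, log smooth lift of $Y$ over $\Lambda$. Its de Rham complex is graded as before, so each $\KK_j^\bullet$ lifts to a complex $\widetilde\KK_j^\bullet$ on $Z$ whose terms are coherent and flat over $\Lambda$. Fix an integer $j$ whose class has positive level; thus $m/j\in p\Z_{(p)}$. We claim that the cohomology sheaves of $\widetilde\KK_j^\bullet/p^N$ are killed by a power of $j$ independent of $N$.

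We may work \'etale locally near a closed point $x\in\X_s$. There $Z$ is \'etale over $\Spec\Lambda[P]/(v)$, where $v\in P$ is the image of $1\in\N$, the group $P^\gp/\Z v$ has no $p$-torsion, and $P/P^\times=\overline M_{\X,x}$. Then $\widetilde Y$ is the pullback of $\Spec A$, where $A=\Lambda[P']/(v/m)$.

The facets of $P$ correspond to the branches of $\X_s$ at $x$, and the primitive linear form defining a facet sends $v$ to the multiplicity of the branch. As these multiplicities divide $m$, the monoid $P'$ is defined by inequalities $\nu_1,\dots,\nu_c\geq0$, where $\nu_b\colon P'^{\,\gp}\to\Z$ satisfies $\nu_b(v/m)=1$. So $A$ has a basis consisting of the monomials on which some $\nu_b$ vanishes. Let $I_b\subset A$ be the ideal spanned by those on which $\nu_1,\dots,\nu_b$ are positive. We have $I_0=A$ and $I_c=0$. These graded ideals define a filtration of $\widetilde\KK_j^\bullet$ by subcomplexes, with $\Lambda$-flat quotients. Let $\mathcal G^\bullet$ be the quotient corresponding to $I_{b-1}/I_b$.

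Choose $\partial\colon P^\gp\to\Z_{(p)}$ with $\partial(v)=1$. The homomorphism
$$\theta=m\partial-\nu_b\colon P'^{\,\gp}\to\Z_{(p)}$$
kills $v/m$, so it defines a relative logarithmic vector field on $\widetilde Y$. By Cartan's formula, its Lie derivative $L_\theta$ on $\mathcal G^\bullet$ is homotopic to zero. It kills the forms $\dlog a$ for $a\in P'$, so we can compute it on coefficients.

The derivation attached to $\nu_b$ kills the monomials spanning $I_{b-1}/I_b$. By \'etaleness, it maps $\OO_Z$ into the ideal generated by the monomials with $\nu_b>0$, which annihilates this quotient. So it contributes nothing. The derivation $m\partial$ maps $\OO_Z$ into $m\OO_Z$, and multiplies each monomial of degree $j$ by an element of $j+m\Z_{(p)}$. By flatness, it follows that
$$L_\theta=j+m\nabla=j\Bigl(1+\frac mj\nabla\Bigr)$$
for some $\Lambda$-linear endomorphism $\nabla$ of the complex $\mathcal G^\bullet$. The second factor is invertible modulo $p^N$. Thus $j$ kills the cohomology sheaves of $\mathcal G^\bullet/p^N$, and the claim follows.

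Consequently the modules $H^q(\widetilde\KK_j^\bullet)/p^N\subset H^q(\widetilde\KK_j^\bullet/p^N)$ are killed by a fixed power of $j$. Hence the finitely generated modules $H^q(\widetilde\KK_j^\bullet)$ are torsion. The generic fibre of $\widetilde Y$ is proper, log smooth and saturated over a log point of characteristic $0$, so its Hodge--de Rham spectral sequence degenerates (\cite[Corollary 7.2]{IKN}, \cite[Theorem 1.9]{FFR}). The same holds for each direct summand. Therefore the sheaves $\widetilde\KK^i_j$ have no cohomology on the generic fibre, and $\chi(\KK_j^i)=0$ by flatness.
\end{proof}

\section{Existence of tame points}\label{tame}

The following lemma is essentially \cite[Lemma 3.1]{MS}. We include a direct proof.

\begin{lemm}\label{divisible}
If $X(K^t)=\emptyset$, then $\X_s=pD$ for a Cartier divisor $D$ on $\X$.
\end{lemm}

\begin{proof}
Let $x\in\X_s$ be a closed point, let $Q=\overline M_{\X,x}$, and let $v\in Q$ be the class of $\pi$. Suppose that $v\notin pQ^\gp$. Then there is a homomorphism $\lambda\colon Q^\gp\to\Z$ for which $d=\lambda(v)$ is prime to $p$. After adding a large multiple of $p\lambda_0$, with $\lambda_0$ positive on $Q\setminus\{0\}$, we may assume that $\lambda$ is positive on $Q\setminus\{0\}$.

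Since $k^\times$ is divisible, $\lambda$ underlies an $S$-morphism from the closed log point of $\Spec R[\pi^{1/d}]$ to $\X$, with image $x$. By log smoothness and completeness, it extends to $\Spec R[\pi^{1/d}]$. This gives a tame point, a contradiction. So $v\in pQ$, because $Q$ is saturated. Thus $\pi$ is \'etale locally a unit times a $p$-th power, as required.
\end{proof}

\begin{prop}\label{periodic}
If $X(K^t)=\emptyset$, then $r\geq1$, and for every $i$ we have
$$\chi^i(X)=\frac p{p-1}\,e_1^i+e_2^i+\dots+e_r^i.$$
\end{prop}

\begin{proof}
Take $D$ as in Lemma \ref{divisible}; in particular $p\mid m$. If $f$ is a local equation of $D$, then $\pi=uf^p$ with $u$ a unit. The rational function $z=\varpi^{m/p}/f$ satisfies $z^p=u$, so it is a unit on the normal scheme $\Y$. It is homogeneous of degree $m/p$. Multiplication by $\varpi^{m/p}$ therefore induces isomorphisms
$$\KK^i_j\otimes\OO_\X(D)\cong\KK^i_{j+m/p}.$$
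The function $a\mapsto\chi(\KK^i_j\otimes\OO_\X(aD))$ is a polynomial. It is periodic, since $\OO_\X(pD)$ is trivial, and hence it is constant. So $\chi(\KK^i_j)=\chi(\KK^i_{j+m/p})$.

The elements of level at most $1$ form a union of cosets of the subgroup generated by $m/p$. Each coset has one element of level $0$ and $p-1$ elements of level $1$. It follows that $e^i_1=(p-1)e^i_0$. Finally, $\chi^i(X)=\chi(Y,\Omega^i_Y)=\sum_le^i_l$ by flatness of $\Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{periodic} with Corollary \ref{levels}, noting that $\frac p{p-1}+(r-1)=r+\frac1{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge} in cases (a) and (b)]
If $\delta(\X)=0$, apply Theorem \ref{main}. Under the torsion hypothesis in (a), the logarithmic Hodge numbers of $Y$ equal the Hodge numbers of $X$. By semicontinuity, the de Rham cohomology of $Y$ has total dimension at least that of $X$. In characteristic $0$ the latter is the sum of the Hodge numbers, so indeed $\delta(\X)=0$. In case (b), combine Propositions \ref{lift} and \ref{periodic}.
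\end{proof}

\section{Surfaces without tame points}\label{surfaces}

For surfaces we can dispense with any hypothesis on the model, by using the classification of its components \cite{BM}.

\begin{lemm}\label{surface}
Let $V$ be a smooth, projective, connected surface over $k$, not of general type, with a nowhere vanishing $1$-form $\omega$. Let $C_1,\dots,C_a$ be disjoint, smooth, connected curves on $V$, to each of which $\omega$ restricts without zeros.
\begin{itemize}
\item[(1)] We have $K_V^2=0$.
\item[(2)] If $C_1^2\neq0$, then $V$ is a $\PP^1$-bundle over an elliptic curve, the $C_i$ are sections, and $a\leq2$. If moreover $a=2$, then $C_2^2=-C_1^2$.
\end{itemize}
\end{lemm}

\begin{proof}
The form $\omega$ trivialises the conormal bundle of any smooth rational curve, so $V$ contains no $(-1)$-curve. Also $c_2(V)=0$. If $\kappa(V)=-\infty$, it follows that $V$ is a $\PP^1$-bundle over an elliptic curve. Otherwise $V$ is minimal of Kodaira dimension $0$ or $1$. This proves (1).

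Suppose that $h\colon V\to B$ is a ruling or a quasi-elliptic fibration. Since $c_2(V)=0$, we have $b_1(V)>0$. The Albanese map contracts the fibres, which are rational, so $B$ carries a non-zero $1$-form $\eta$. The form $h^*\eta$ is non-zero, and both $h^*\eta$ and $\omega$ vanish on the normalisation of a general fibre. Thus $h^*\eta$ is a multiple of $\omega$ by a regular function, that is, by a non-zero constant. So $h$ is smooth and $\omega$ comes from $B$. In particular $V$ is not quasi-elliptic.

Now assume that $C_1^2\neq0$. As $C_1$ has genus $1$, we have $C_1^2=-K_V\cdot C_1$, which excludes $\kappa(V)=0$. Suppose that $\kappa(V)=1$, with elliptic fibration $V\to B$. Then $C_1$ is horizontal and $C_1^2<0$. Since $c_2(V)=0$, all fibres are multiples of smooth curves \cite[Proposition 5.1.6]{CD}, so the Jacobian has good reduction everywhere \cite[Theorem 6.6]{LLR}. Modular curves being affine, it becomes a constant elliptic curve $E$ over a finite \'etale cover $B'\to B$.

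The group $E(k)$ acts by translations on the minimal surface $V'=V\times_BB'$. It is divisible, so it acts trivially on the lattice $\mathrm{Num}(V')$, and the stabiliser of a horizontal curve is finite. Hence every irreducible horizontal curve on $V'$ has non-negative self-intersection. Applied to the components of the inverse image of $C_1$, this contradicts $C_1^2<0$.

So $V$ is ruled over an elliptic curve $B$. Each $C_i\to B$ is \'etale, because $\omega$ comes from $B$, and hence Galois. Recall that two disjoint sections of a ruled surface have opposite self-intersections. If $C_i\to B$ has degree at least $2$, then after base change along it $C_i$ splits into disjoint, conjugate sections, whence $C_i^2=0$. On the other hand, the $C_i$ are pairwise orthogonal, non-zero classes in the lattice $\mathrm{Num}(V)$ of rank $2$, and $C_1^2\neq0$. Therefore all $C_i^2$ are non-zero and $a\leq2$. This proves (2).
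\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge} in case (c)]
Assume that $X(K^t)=\emptyset$. Then $\chi(X)=0$, which settles the case $n\leq1$. For $n=2$ it suffices, by Riemann--Roch, to prove that $K_X^2=0$.

After a log blow-up \cite{Ni}, we may assume that $\X$ is regular and that $\X_s=\sum m_iE_i$ has strict normal crossings. We use the following facts from \cite[Proposition 2.6, Corollary 2.7, Lemma 3.1]{MS}, the last of which rests on \cite[Theorem 5.1]{La}. There are no triple points. Each $E_i$ has a nowhere vanishing $1$-form, which restricts without zeros to the double curves. No $E_i$ is of general type.

Let $\Delta_i$ be the sum of the double curves on $E_i$; they are disjoint and of genus $1$. The line bundle $\Omega^2_{\X/S}\cong\omega_{\X/S}(\sum E_i-\X_s)$ restricts to $K_{E_i}+\Delta_i$ on $E_i$. Lemma \ref{surface}(1) and adjunction give
\begin{equation}\label{square}
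K_X^2=\sum_im_i(K_{E_i}+\Delta_i)^2=-\sum_im_i\Delta_i^2.
\end{equation}
For a connected component $C$ of $E_i\cap E_j$, the relation $\X_s\cdot C=0$ reads
\begin{equation}\label{double}
(C^2)_{E_i}/m_i=-(C^2)_{E_j}/m_j.
\end{equation}
If all these numbers vanish, we are done. Otherwise, Lemma \ref{surface}(2), \eqref{double} and the connectedness of $\X_s$ show that every $E_i$ is ruled, and that $\Delta_i$ consists of one section, or of two sections with opposite self-intersections. The dual graph is then a cycle or a chain. For a cycle, every term of \eqref{square} is zero.

For a chain $E_0,\dots,E_a$, put $c=\Delta_0^2/m_0$. By \eqref{double} we get $\Delta_a^2=-m_ac$, so $K_X^2=c(m_a^2-m_0^2)$. Intersecting $\X_s$ with a fibre of the ruling of $E_i$ shows that $m_i$ divides $m_{i-1}+m_{i+1}$, where $m_{-1}=m_{a+1}=0$. Hence $\gcd(m_i,m_{i+1})$ is the same for all $-1\leq i\leq a$. So $m_0=m_a$, and $K_X^2=0$.
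\end{proof}

\section{A criterion over arbitrary logarithmic bases}\label{bases}

In this section $\X\to T$ and $P$ are as in Theorem \ref{general}. Let $V$ be an irreducible component of $\X_t$, with its reduced structure and generic point $\eta$. Put $Q=\overline M_{\X,\overline\eta}$.

\begin{lemm}\label{kummer}
The map $P\to Q$ is a Kummer extension, and there is a $T$-morphism $T_Q\to\X$.
\end{lemm}

\begin{proof}
The map is injective by exactness. Choose a chart $P\to P_1$ near $\overline\eta$ as in Kato's criterion. The closed fibre of the toric model is the union of the closed subsets $\Spec k(t)[F]$, where $F$ runs over the faces of $P_1$ disjoint from $P\setminus\{0\}$. Since $\eta$ is a generic point, $Q=P_1/F$ for a face $F$ which is maximal with this property. So each extremal ray of $Q$ meets $P\setminus\{0\}$, and $P\to Q$ is Kummer.

The projection $\X\times_TT_Q\to\X$ is finite and surjective. At a point above $\eta$, the stalk of $\overline M$ is the sharp quotient of
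$$(Q\oplus_PQ)^{\mathrm{sat}}\cong Q\oplus(Q^\gp/P^\gp),$$
which is $Q$. Hence $\X\times_TT_Q\to T_Q$ is strict, and so smooth in the classical sense, on a neighbourhood of this point. The scheme $T_Q$ is strictly local, and the closed fibre of this neighbourhood is non-empty and smooth. It therefore has a rational point, which extends to a section by Hensel's lemma.
\end{proof}

\begin{prop}\label{residue}
Let $\nu\colon\widetilde V\to V$ be the normalisation. Then $\nu^*\Omega^1_{\X/T}$ has a trivial quotient bundle of rank $w(Q)$.
\end{prop}

\begin{proof}
By Lemma \ref{kummer}, the monoid $Q$ embeds canonically in $P^\gp\otimes\Q$, so $\overline M_\X$ is constant on $\eta$. Since $\widetilde V$ is normal, restriction to the generic point gives a map from $\nu^{-1}\overline M_\X$ to the constant sheaf $Q$. On stalks it is a cospecialisation map, so it is surjective. Put $G=Q^\gp/P^\gp$, and consider the induced homomorphism
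$$\rho\colon\nu^{-1}M_\X\to G\otimes_\Z\OO_{\widetilde V}\cong\OO_{\widetilde V}^{\,w(Q)}.$$
It kills the image of $M_T$, and its image generates the target. Let $\alpha\colon M_\X\to\OO_\X$ be the structure map. If a local section $b$ has non-zero class in $Q$, then $\alpha(b)$ vanishes at the generic point, and so on $\widetilde V$. If it has class zero, then $\rho(b)=0$. In both cases $\alpha(b)\rho(b)=0$. Thus $(0,\rho)$ is a logarithmic derivation over $T$, and it induces the required surjection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, except for sharpness]
By hypothesis, $c_i(\Omega^1_{\X/T})\cap[V]\neq0$ for some component $V$. Proposition \ref{residue}, the Whitney formula and the projection formula force $i\leq n-w(Q)$. Now apply Lemma \ref{kummer}.
\end{proof}

\section{Examples}\label{examples}

All our examples start from a curve of genus $1$ of the kind found in \cite{MS,Lo}. Let $\mathcal E$ be an elliptic curve over $S$ with ordinary special fibre, and fix $\mu_p\subset\mathcal E$. Put
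$$\mathcal C=\bigl(\mathcal E\times_S\Spec R[\pi^{1/p}]\bigr)/\mu_p,$$
for the diagonal action. Its generic fibre $C$ is a smooth curve of genus $1$. The torsor $\mathcal E\to\mathcal E/\mu_p$ is locally given by an equation $z^p=u$, with $u$ a unit. Since $\mathcal E$ is smooth, $du$ has no zero on the special fibre.

With $f=\pi^{1/p}/z$, the finite cover $\mathcal C\to\mathcal E/\mu_p$ is locally given by $uf^p=\pi$. So $\mathcal C$ is projective, and near the special fibre it is \'etale over $\Spec R[u^{\pm1},f]/(uf^p-\pi)$. It is log smooth, by the chart $\N\to\Z\oplus\N$, $1\mapsto(1,p)$. The equation shows that $C(K^t)=\emptyset$.

Consequently, any smooth, projective $\mathcal C$-scheme with geometrically connected fibres is a log smooth model of a variety without tame points. For such a model $m=p$, and $\Y$ is its pullback to $\mathcal E\times_SS'$.

Let $\mathbf L_n$ be the dual of the space of Chern numbers in dimension $n$. Products of varieties make $\mathbf L=\bigoplus_n\mathbf L_n$ a graded $\Q$-algebra. Let $s_d$ be the Chern number given by the $d$-th power sum of the Chern roots. Then $\mathbf L$ is a polynomial ring on any sequence of classes, one in each dimension $d\geq1$, on which $s_d\neq0$ \cite[\S16]{Mi}. The projective spaces form such a sequence. The first part of the next proof adapts the cobordism argument of \cite{Ko}.

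\begin{proof}[Proof of Theorem \ref{optimal}]
(1) One implication is Theorem \ref{hodge}(a). For the other, let $\mathcal L$ be an ample line bundle on $\mathcal C\times\PP^1$. For $d\geq3$, let $X_d$ be the generic fibre of the bundle of lines in $\mathcal L\oplus\OO^{d-2}$; it has dimension $d$. Put $\lambda=c_1(\mathcal L)$ and $\xi=c_1(\OO(1))$, and let $e>0$ be the degree of $\lambda^2$ on $C\times\PP^1$. The relation $(\xi+\lambda)\xi^{d-2}=0$ gives $\xi^d=-\xi^{d-1}\lambda=\xi^{d-2}\lambda^2=e$. Hence
$$s_d(X_d)=(\xi+\lambda)^d+(d-2)\xi^d=\Bigl(\binom d2-1\Bigr)e\neq0,$$
and so $\mathbf L=\Q[\PP^1,\PP^2,X_3,X_4,\dots]$.

Consider the ring homomorphism $\mathbf L\to\Q[y,z]$ which sends the class of $V$ to $z^{\dim V}\sum_i\chi^i(V)y^i$. It kills the $X_d$, which are projective bundles over $C\times\PP^1$. It sends $\PP^1$ and $\PP^2$ to the algebraically independent elements $(1-y)z$ and $(1-y+y^2)z^2$. So its kernel is the ideal $I=(X_3,X_4,\dots)$, which is spanned by the products of one $X_d$ with projective spaces.

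These products have no tame point. Their models have $\delta=0$, since $Y$ is an iterated projective bundle over an elliptic curve. A Chern number which detects tame points must therefore vanish on $I$, and so it is a combination of the $\chi^i$.

(2) We have $R=k[[\pi]]$, and we take $\mathcal E=E\times_kS$ constant. There is a smooth, projective family of K3 surfaces $h\colon N\to\PP^1_k$ with $R^2h_*\OO_N=\OO(-a)$ and $a>0$. For odd $p$, take the Kummer family of Moret-Bailly's pencil of supersingular abelian surfaces \cite{MB}. The Lie algebra of that pencil is $\OO(1)\oplus\OO(-p)$, so $a=p-1$. For $p=2$, take Schr\"oer's pencil \cite{Sc}, whose total space has trivial canonical bundle, so that $a=2$.

Pull $h$ back along $\mathcal C\to E/\mu_p\to\PP^1_k$, where the second map has degree $2$, and let $X'$ be the generic fibre over $S$. This threefold has logarithmic good reduction and no tame point. The map $C\to\PP^1_K$ has degree $2p$, so the Leray spectral sequence gives
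$$\chi(X',\OO_{X'})=-2pa\neq0.$$
The varieties $X'\times\PP^{n-3}$ prove the first assertion.

Write $\mathbf L/I=\Q[\alpha,\beta]$, where $\alpha=[\PP^1]$ and $\beta=4[\PP^2]-3[\PP^1]^2$. We have $\chi(\alpha)=2$ and $\chi(\beta)=0$. As $\chi(X')=0$ and $\chi^0(X')\neq0$, the class of $X'$ is a non-zero multiple of $\alpha\beta$. A Chern number which detects tame points thus factors through $\Q[\alpha,\beta]/(\alpha\beta)$. In odd degree $n$ this ring is spanned by $\alpha^n$, so the Chern number is a multiple of $\chi$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{general}]
Put $w=n-i$ and $T=\Spec k[[t_1,\dots,t_w]]$, with $P=\N^w$. Let $\mathcal C_j$ be the pullback to $T$ of the curve $\mathcal C$ over $k[[t_j]]$. Then
$$\X=\mathcal C_1\times_T\dots\times_T\mathcal C_w\times\PP^i$$
is proper, exact and log smooth over $T$. Each $\Omega^1_{\mathcal C_j/T}$ has degree $0$ on the closed fibre, which is irreducible. So if $H$ is ample on $\prod_j\mathcal C_{j,t}$, the zero-cycle $c_i(\Omega^1_{\X/T})H^w\cap[\X_t]$ has degree $(-1)^i(i+1)\deg H^w\neq0$. On the other hand, each $t_j$ is divisible by $p$ in $\overline M_\X$ along $\X_t$. The existence of a morphism $T_Q\to\X$ therefore forces $Q\supset\frac1pP$, so that $w(Q)=n-i$.
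\end{proof}

\begin{rema}
In equal characteristic and even dimension, the proof of Theorem \ref{optimal}(2) shows that a Chern number which detects tame points on all varieties with logarithmic good reduction is a combination of the Euler number and the signature $\sum_i\chi^i$. For $n=2$ all such combinations do, by Theorem \ref{hodge}(c). We do not decide here what happens to the signature for even $n\geq4$.
\end{rema}

\end{document}
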